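\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bT}{\mathbb T}
\newcommand{\Db}{{\bar D}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
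\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}

\title[Torsion in Crystalline Pseudodeformation Rings]{Torsion in Crystalline Pseudodeformation Rings and the Universal $R=\bT$ Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the universal $R=\bT$ conjecture of Hsu, Pozzi and Wang-Erickson. For every prime $p\geq5$ and every level, it fails in a density one set of even weights. We then determine what is true at the non-ordinary Eisenstein maximal ideals of level one, in all weights. Unless the ratio of the two residual characters is cyclotomic, $R=\bT$ holds integrally, with no hypothesis on class groups. In the cyclotomic case, the kernel of $R\to\bT$ is dual to an explicit group of congruences between modular forms, which contains those attached by Behrens to the divided $\beta$-family of stable homotopy theory.
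\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Since the work of Mazur \cite{Maz89} and Wiles \cite{Wil95}, Galois deformation rings have been compared with Hecke algebras one residual representation at a time, usually under genericity hypotheses. Hsu, Pozzi and Wang-Erickson \cite{HPWE26} have proposed a comparison that excludes no residual representation.

Let $p\geq5$, let $N$ be squarefree and prime to $p$, and let $\Gamma_\Delta$ be the group between $\Gamma_1(N)$ and $\Gamma_0(N)$ given by a subgroup $\Delta\subset(\bZ/N\bZ)^\times$. Let $\bT_{\Delta,k}$ be the full Hecke $\bZ_p$-algebra of $M_k(\Gamma_\Delta)$; it contains $T_p$ and the $U_\ell$ for $\ell\mid N$. They construct a ring $R_{\Delta,k}$ parameterizing two-dimensional pseudorepresentations of weight $k$ and level $\Gamma_\Delta$, together with a crystalline Frobenius trace $a_p$ and scalars $u_\ell$. For $k\geq 2$ there is a surjection
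\[
\phi:R_{\Delta,k}\longrightarrow\bT_{\Delta,k}.
\]
Their universal $R=\bT$ conjecture \cite[Conj.\ 1.2.1]{HPWE26} asserts that $\ker\phi$ is $\bZ_p$ when $k=2$, is $\Delta\otimes\bZ/p^{1+v_p(k)}\bZ$ when $(p-1)\mid k$, and is zero otherwise.

Our first result is that the kernel is usually much larger. Let $\mu(k)$ be the number of integers $m\geq1$ such that
\begin{equation}\label{eq:mu}
m(p+1)=k+j(p-1)\quad\text{for some integer $j$ with } 1\leq j\leq p^{v_p(m)}.
\end{equation}

\begin{thmA}[\S\ref{sec:counter}]
Let $p$, $N$ and $\Delta$ be arbitrary as above, and let $k\geq4$ be even. Then
\[
\dim_{\bF_p}(\ker\phi\otimes\bF_p)\ \geq\
\begin{cases}\mu(k)&\text{if }(p-1)\nmid k,\\ \mu(k)-1&\text{if }(p-1)\mid k.\end{cases}
\]
For each $s$, the set of $k$ with $\mu(k)\geq s$ has density one among the even integers. In particular, the universal $R=\bT$ conjecture is false for every $p$ and every level.
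\end{thmA}

The failure for $p=7$, $N=1$, $k=10$ can be checked by hand (Example \ref{eg:7}).

One then wants to know whether the mechanism behind Theorem A is the only one. We answer this at the non-ordinary Eisenstein ideals of level one. Let $\omega$ be the mod $p$ cyclotomic character and let $\Db$ be the pseudorepresentation of $\omega^e\oplus\omega^{e'}$, where $e+e'\equiv k-1\pmod{p-1}$. Write $\phi_\Db:R_\Db\to\bT_\Db$ for the local factor of $\phi$ at which the residual pseudorepresentation is $\Db$ and $a_p$ is a non-unit; see Definition \ref{defn:R}. Call $\Db$ \emph{exceptional} if $e-e'\equiv\pm1\pmod{p-1}$.

Inside $(\bQ_p/\bZ_p)[[q]]$, let $\cS_k(M)=S_k(\Gamma_0(M),\bZ_p)\otimes\bQ_p/\bZ_p$. Let $\cV_k$ be obtained in the same way from Serre's $p$-adic cusp forms of weight $k$ and level one. Fix a prime $\ell$ that topologically generates $\bZ_p^\times$, and set
\begin{equation}\label{eq:B}
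\cW_k=\{f\in\cV_k : f(q^\ell)\in\cV_k+\cS_k(\ell)\},\qquad \cB_k=\cW_k/\cS_k(1).
\end{equation}
These are Hecke modules. A subscript $\Db$ denotes the component on which the residual eigensystem is $\Db$ and $T_p$ is locally nilpotent.

\begin{thmB}[\S\S\ref{sec:RT}--\ref{sec:obstruction}]
Let $N=1$ and let $k\geq4$ be even. The ring $R_\Db$ is finite over $\bZ_p$.
\begin{enumerate}
\item If $\Db$ is not exceptional, then $\phi_\Db$ is an isomorphism, and $\cB_{k,\Db}=0$.
\item If $\Db$ is exceptional, then $\ker\phi_\Db$ is the torsion subgroup of $R_\Db$, and its Pontryagin dual is $\cB_{k,\Db}$.
\end{enumerate}
\end{thmB}

Congruences of the kind in \eqref{eq:B} occur in homotopy theory. Miller, Ravenel and Wilson \cite{MRW77} showed that the $2$-line of the Adams--Novikov spectral sequence is generated by elements $\beta_{i/j,t}$ of order $p^t$, and Behrens \cite{Beh09} attached such a congruence to each of them.

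\begin{thmC}[\S\ref{subsec:beta}]
For every generator $\beta_{i/j,t}$, the kernel of $\phi$ in level one and weight $k=i(p^2-1)-j(p-1)$ contains an element of order $p^t$. Hence the exponent of the torsion in $\ker\phi$ is unbounded as $k$ varies.
\end{thmC}

The group $\bZ/p^{1+v_p(k)}\bZ$ in the original conjecture comes from powers of $E_{p-1}$, and it is the corresponding group on the $1$-line. The classes in Theorem A come from powers of $E_{p+1}$. So the conjecture accounts for the first of these two families and omits the second.

The earlier integral $R=\bT$ theorems of fixed weight for residually reducible representations that we know of, such as \cite{CE05,BK13,WWE20}, impose an ordinary or Fontaine--Laffaille condition at $p$. Theorem B concerns arbitrary weight and positive slope. In characteristic zero it rests on the theorems of Pan \cite{Pan22} and Newton--Thorne \cite{NT23}. To control torsion, we use Wang-Erickson's description \cite{WE18} of a pseudodeformation ring as the ring of invariants of an algebraic family of representations. The crystalline ring with $a_p$ adjoined is Cohen--Macaulay on this family, and we descend that property. Globally, the equations of the family have degrees in exactly the range where semi-invariants of $\mathbb G_m$ are Cohen--Macaulay, whatever the size of the class group.

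We do not determine the kernel at ordinary or residually irreducible maximal ideals. For $N>1$ we prove only the lower bound of Theorem A.

\subsection{Summary Outline}
Section \ref{sec:counter} proves Theorem A and uses none of the later sections. Section \ref{sec:families} gives graded presentations of the algebraic families. Section \ref{sec:cris} shows that the local crystalline pseudodeformation ring with its Frobenius trace is Cohen--Macaulay. Section \ref{sec:RT} deduces $R=\bT$ in level one for non-exceptional $\Db$, and in level $\Gamma_0(\ell)$ for exceptional $\Db$. Section \ref{sec:obstruction} descends from level $\ell$ to level one, and completes the proofs of Theorems B and C.

\subsection{Conventions}
Throughout, $p\geq5$ and $k\geq4$ is even. We write $G_r\supset I_r$ for decomposition and inertia groups at a prime $r$, and $G_{\bQ,M}$ for the Galois group of the maximal extension of $\bQ$ unramified outside $M\infty$. The $p$-adic cyclotomic character is $\kappa$, and Frobenius elements are arithmetic. We write $h^i=\dim H^i$, and $(-)^\vee$ for the Pontryagin dual.

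A two-dimensional crystalline representation $V$ of $G_p$ has \emph{weight} $k$ if its Hodge--Tate weights are those of $1\oplus\kappa^{k-1}$. We let $a_p(V)$ be the trace of Frobenius on $D_{\mathrm{cris}}(V^*)$. Then $V$ is absolutely irreducible if and only if $a_p(V)$ is a non-unit. An eigenform $f$ of weight $k$ and level prime to $p$ gives such a $V$, with $a_p(V)=a_p(f)$ \cite{Sch90}.

\section{Counterexamples in Every Level}\label{sec:counter}

\subsection{The Deformation Problem}\label{subsec:problem}
Pseudorepresentations and Cayley--Hamilton algebras are those of Chenevier \cite{Che14}. Consider a datum $(D,a_p,(u_\ell)_{\ell\mid N})$ over a ring $A$, where $D$ is a two-dimensional pseudorepresentation of $G_{\bQ,Np}$. It defines a map $R_{\Delta,k}\to A$ when $\kappa^{1-k}\det D$ is a character of $(\bZ/N\bZ)^\times/\Delta$ and $D$ is induced by a Cayley--Hamilton representation satisfying a level condition at each $\ell\mid N$ and a weight $k$ condition at $p$ \cite[\S1.5]{HPWE26}. We use only the following features of these conditions.

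\begin{enumerate}
\item[(F1)] Each condition concerns only the restriction to the decomposition group and the accompanying scalar. It passes to scalar extensions and to quotients of the Cayley--Hamilton algebra. So the conditions may be tested one at a time on the faithful quotient $A[G_{\bQ,Np}]/\ker D$, and they are preserved by ring maps $A\to A'$.
\item[(F2)] The level conditions hold for the datum over $\bT_{\Delta,k'}$, for every $k'\geq2$.
\item[(F3)] The weight condition is a Zariski-closed condition satisfied by crystalline representations. It holds when $A$ is an order in a finite product of $p$-adic fields, in each of which the representation is crystalline of weight $k$ with Frobenius trace $a_p$.
\end{enumerate}

\subsection{Powers of $E_{p+1}$}
For $\Gamma$ of level prime to $p$, let $\bar M_k(\Gamma)\subset\bF_p[[q]]$ be the space of reductions of forms with $q$-expansion in $\bZ_p[[q]]$. We recall some standard facts from \cite[\S1]{Ser73} and \cite[\S4]{Gro90}.

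Multiplication by the Hasse invariant gives Hecke-equivariant inclusions $\bar M_k(\Gamma)\subset\bar M_{k+p-1}(\Gamma)$. Non-zero constants occur only in weights divisible by $p-1$. Divisibility by the Hasse invariant does not depend on the level, so
\begin{equation}\label{eq:filtration}
\bar M_{k'}(1)\cap\bar M_k(\Gamma)=\bar M_k(1)\qquad\text{for }k'\geq k,\ k'\equiv k \!\!\pmod{p-1}.
\end{equation}
The reduction $E$ of $E_{p+1}$ has the same $q$-expansion as $E_2=1-24\sum\sigma_1(n)q^n$, and it vanishes at no supersingular point. Hence $E^m\notin\bar M_{m(p+1)-(p-1)}(1)$.

\begin{lem}\label{lem:E}
If $m$ satisfies \eqref{eq:mu} and $r\neq p$ is prime, then $E(q)^m-r^mE(q^r)^m\in\bar M_k(\Gamma_0(r))$.
\end{lem}

\begin{proof}
The series $E_2(q)-rE_2(q^r)$ is modular of weight $2$ on $\Gamma_0(r)$, so $E(q)-rE(q^r)\in\bar M_2(\Gamma_0(r))$. Write $m=sp^n$ with $n=v_p(m)$. Factoring a difference of $s$-th powers shows that $E(q)^s-r^sE(q^r)^s$ occurs in weight $2+(s-1)(p+1)=s(p+1)-(p-1)$. Its $p^n$-th power is the series in the statement, which therefore occurs in weight
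\[
m(p+1)-p^n(p-1)=k-(p^n-j)(p-1).
\]
As $j\leq p^n$, it also occurs in weight $k$.
\end{proof}

\subsection{Proof of Theorem A}
Put $\Gamma=\Gamma_\Delta$. Choose a prime $r\equiv1\pmod p$ not dividing $N$, and put $\Gamma'=\Gamma\cap\Gamma_0(r)$. Every $m$ in \eqref{eq:mu} satisfies $2m\leq k$. So we may fix $k'\geq k$ with $k'\equiv k\pmod{p-1}$ and $k'\geq m(p+1)$ for all these $m$. The map
\[
\delta:\bar M_{k'}(\Gamma)\longrightarrow\bar M_{k'}(\Gamma'),\qquad f\mapsto f(q)-f(q^r)
\]
commutes with the diamond operators and with the Hecke operators away from $r$. Its kernel consists of the constants in $\bar M_{k'}(\Gamma)$.

Let $W=\delta^{-1}(\bar M_k(\Gamma'))$. It is stable under all the operators just mentioned. It is also stable under $T_r$. Indeed, by Chebotarev's theorem applied to the pseudorepresentation over the finite ring $\bT_{\Delta,k'}/p$, we have $T_r=T_{r'}$ in that ring for some other prime $r'$.

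By Lemma \ref{lem:E}, $W$ contains $\bar M_k(\Gamma)$ and the $\mu(k)$ series $E^m$. The least weights in which these series occur are distinct and exceed $k$. By \eqref{eq:filtration} they are linearly independent modulo $\bar M_k(\Gamma)$. Thus
\[
\dim W\geq\dim\bar M_k(\Gamma)+\mu(k)=\dim_{\bF_p}\bT_{\Delta,k}/p+\mu(k).
\]

Let $A$ be the image of $\bT_{\Delta,k'}$ in $\End(W/\ker\delta)$. The pairing $(T,f)\mapsto a_1(Tf)$ embeds $W/\ker\delta$ in the dual of $A$, so $\dim A\geq\dim W-\dim\ker\delta$.

The datum over $A$ inherited from $\bT_{\Delta,k'}$ satisfies the level conditions, by (F1) and (F2). Its determinant has the form required in weight $k$, because $pA=0$. To check the weight condition, let $\bT^\circ$ be the algebra generated on $M_k(\Gamma')$ by the diamond operators and the $T_{r'}$ for primes $r'\nmid Nr$, including $T_p$. It is an order in a product of $p$-adic fields, so its pseudorepresentation and $T_p$ satisfy the weight $k$ condition by (F3). The embedding $\delta:W/\ker\delta\hookrightarrow\bar M_k(\Gamma')$ gives a ring map $\bT^\circ\to A$. This map preserves $T_p$, and by Chebotarev's theorem it matches the two pseudorepresentations. So the weight $k$ condition holds over $A$.

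We obtain a map $R_{\Delta,k}\to A$. It is surjective, since its image contains all the Hecke and diamond operators. Therefore
\[
\dim(\ker\phi\otimes\bF_p)\geq\dim A-\dim\bT_{\Delta,k}/p\geq\mu(k)-\dim\ker\delta.
\]
This is the first assertion.

For the second, write $k/(1-p)=\sum_{i\geq0}z_ip^i$ in $\bZ_p$ with $0\leq z_i<p$, and put $j_n=\sum_{i<n}z_ip^i$. Call $n\geq1$ \emph{good} if $z_{n-1}\neq0$ and $j_n\equiv k/2$ modulo $(p+1)/2$. For good $n$, the integer $k+j_n(p-1)$ is divisible by $p^n(p+1)$, and $p^{n-1}\leq j_n<p^n$. So distinct good $n$ give distinct solutions of \eqref{eq:mu}.

Let $k$ be uniformly distributed over the even classes modulo $(p+1)p^M$. Then the class of $k/2$ modulo $(p+1)/2$ and the digits $z_0,\dots,z_{M-1}$ are independent and uniform. Given that class and $z_0,\dots,z_{n-2}$, at least one value of $z_{n-1}$ makes $n$ good, because $p-1\geq(p+1)/2$. Hence the number of good $n\leq M$ stochastically dominates a binomial variable with parameters $M$ and $1/p$. Letting $M\to\infty$ proves the density statement.

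Finally, for fixed $\Delta$ the conjecture bounds $\dim(\ker\phi\otimes\bF_p)$ independently of $k$, so it is false. \qed

\begin{eg}\label{eg:7}
Take $p=7$, $N=1$ and $k=10$, so that $m=2$ satisfies \eqref{eq:mu}. The conjecture predicts that $\phi$ is an isomorphism. The Hecke algebra is $\bZ_7$, with residual pseudorepresentation $1\oplus\omega^3$. On the other hand, the newform
\[
q+16q^2-156q^3+256q^4+870q^5-2496q^6-952q^7+\cdots\in S_{10}(\Gamma_0(2))
\]
has residual pseudorepresentation $\omega\oplus\omega^2$, and $a_7\equiv0\pmod 7$. This residual datum has weight $10$ and is unramified at $2$. It gives a second maximal ideal of the level one deformation ring.
\end{eg}

\section{Algebraic Families of Residually Reducible Representations}\label{sec:families}

From now on $N=1$. Put $\bar\rho=\omega^e\oplus\omega^{e'}$ and $\bar\chi=\omega^{e-e'}$. The character $\bar\chi$ is odd. Since $\omega^2\neq1$, we may order $e,e'$ so that $\bar\chi^{-1}\neq\omega$. Then $\Db$ is exceptional exactly when $\bar\chi=\omega$. Fix $g_0\in I_p$ with $\bar\chi(g_0)\neq1$.

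\subsection{Adapted Representations}
Let $H$ be one of $G_p$, $G_{\bQ,p}$ and $G_{\bQ,p\ell}$. Let $\cR_H$ be the pseudodeformation ring of $\Db$ on $H$ with determinant $\kappa^{k-1}$. The universal Cayley--Hamilton algebra is finite over $\cR_H$, and the eigenprojections of $g_0$ make it a generalized matrix algebra \cite[Prop.\ 3.6]{WE18}. Let $\cA_H$ be the coordinate ring of its scheme of adapted representations in the sense of \cite[\S1.3]{BC09}, those in which $g_0$ is diagonal.

We use the following consequences of \cite[Cor.\ 2.25, Thms.\ 2.27 and 3.8]{WE18}. The ring $\cA_H$ is $\bZ$-graded and of finite type over its degree zero part, and that part is $\cR_H$. It is generated over $\cR_H$ by the upper right entries of the universal representation, in degree $1$, and the lower left entries, in degree $-1$. Let $\fn$ be its unique homogeneous maximal ideal. The completion $\hat\cA_H=\prod_d\cA_{H,d}$ at $\fn$ represents the lifts $\rho$ of $\bar\rho$ with determinant $\kappa^{k-1}$ and with $\rho(g_0)$ diagonal. We call these lifts \emph{adapted}.

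An arbitrary lift amounts to an adapted lift together with the two eigenlines of $g_0$. So the framed deformation ring is $\hat\cA_H[[y_1,y_2]]$. For $d=0,\pm1$, the degree $d$ part of $\fn/(\fn^2,p)$ is dual to $H^1(H,\bar\chi^d)$, and the other parts vanish. The ideal $\cA_{H,1}\cA_{H,-1}\subset\cR_H$ cuts out the locus where the pseudorepresentation is a sum of two characters.

\subsection{Graded Presentations}
Take a polynomial ring over $\bZ_p$ in $h^1(H,\bF_p)$ variables $t_i$ of degree $0$, $h^1(H,\bar\chi)$ variables $b_i$ of degree $1$, and $h^1(H,\bar\chi^{-1})$ variables $c_i$ of degree $-1$. Let $\cF$ be obtained from it by extending scalars from its degree zero part to the completion of that part at $(p,t_i,b_ic_j)$.

\begin{lem}\label{lem:presentation}
There is a graded surjection $\cF\to\cA_H$ whose kernel is generated by homogeneous elements of degrees $0,\pm1$, with at most $h^2(H,\bar\chi^d)$ of them in degree $d$.
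\end{lem}

\begin{proof}
Send the variables to homogeneous lifts of a basis of $\fn/(\fn^2,p)$. By Nakayama's lemma the $b_i$ and $c_j$ generate the $\cR_H$-modules $\cA_{H,\pm1}$, and then the $t_i$ and $b_ic_j$ topologically generate $\cR_H$. So the map is surjective. Let $I$ be its kernel, and write $\fn$ also for the homogeneous maximal ideal of $\cF$.

For large $s$, the surjection of finite graded rings $\cF/(\fn I+\fn^s)\to\cA_H/\fn^s$ has kernel $I/\fn I$. The obstruction to lifting the universal representation along it gives a map $(I/\fn I)^*\to H^2(H,\ad^0\bar\rho)$. This map is injective by the argument of \cite[\S1.6]{Maz89}.

Choose a set-theoretic lift $\tilde\rho$ with determinant $\kappa^{k-1}$ whose entries are homogeneous of degrees $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The entries of the cocycle $\tilde\rho(g)\tilde\rho(h)\tilde\rho(gh)^{-1}-1$ have the same degrees. So the dual of $(I/\fn I)_d$ maps into $H^2(H,\bar\chi^d)$ if $|d|\leq1$, and to zero otherwise. The graded Nakayama lemma finishes the proof.
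\end{proof}

The next lemma is a special case of Stanley's results on semi-invariants \cite{Sta82}.

\begin{lem}\label{lem:MCM}
Suppose that there are $m\geq1$ variables $b_i$ and $n\geq1$ variables $c_j$. For $-m<d<n$, the $\cF_0$-module $\cF_d$ is maximal Cohen--Macaulay.
\end{lem}

\begin{proof}
We may divide by the regular sequence formed by $p$ and the $t_i$, and work with $F=\bF_p[b,c]$. The ring $F_0$ has dimension $m+n-1$, and its irrelevant ideal $\fm_0$ generates the ideal $(b)(c)$ of $F$. The local cohomology $H^*_{(b)}(F)$ lies in degrees $\leq-m$, and $H^*_{(c)}(F)$ lies in degrees $\geq n$. For $-m<d<n$, the Mayer--Vietoris sequence therefore gives $H^i_{\fm_0}(F_d)\cong H^{i+1}_{(b,c)}(F)_d$. This vanishes for $i<m+n-1$.
\end{proof}

We abbreviate $P=\cR_{G_p}$ and $\cA=\cA_{G_p}$. By local duality $h^1(G_p,\bar\chi^{-1})=1$, so there is a single variable $c$, and
\begin{equation}\label{eq:c}
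\cA_{-d}=Pc^d\qquad\text{for all }d\geq0.
\end{equation}
If $\Db$ is not exceptional, then $H^2(G_p,\ad^0\bar\rho)=0$, and $P=\bZ_p[[t_1,t_2,bc]]$ is regular of dimension $4$.

\section{Crystalline Pseudodeformation Rings with a Frobenius Trace}\label{sec:cris}

\subsection{Descent from Representations to Pseudorepresentations}

\begin{defn}
Let $V$ run over the irreducible crystalline $\bar\bQ_p$-representations of $G_p$ of weight $k$, with determinant $\kappa^{k-1}$ and residual pseudorepresentation $\Db$. We let $C$ be the image of $P[[X]]\to\prod_V\bar\bZ_p$, where $X\mapsto(a_p(V))_V$.
\end{defn}

If $C=0$, then all the rings in Theorem B vanish. We assume until the end of \S\ref{sec:RT} that $C\neq0$.

Let $R^{\square,k}$ be Kisin's crystalline lifting ring of $\bar\rho|_{G_p}$ with weight $k$ and determinant $\kappa^{k-1}$. By \cite[Thms.\ 2.5.5 and 3.3.8]{Kis08} it is reduced, $\bZ_p$-flat and equidimensional of dimension $5$. Its generic fiber is regular, and its points in finite $\bQ_p$-algebras are the crystalline lifts of weight $k$. The function $a_p$ belongs to $R^{\square,k}[1/p]$, and it is integral over $R^{\square,k}$ \cite[Cor.\ 2.11]{CEG+18}.

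Let $C^\square$ be the local factor of $R^{\square,k}[a_p]$ in which $a_p$ is a non-unit. It is reduced and equidimensional of dimension $5$, with regular generic fiber. Its $\bar\bZ_p$-points are the irreducible crystalline lifts.

\begin{prop}\label{prop:descent}
The ring $C$ is finite over $P$ and has dimension $2$. If $C^\square$ is Cohen--Macaulay, then so is $C$. For a finite extension $L/\bQ_p$, every continuous map from $C$ to $L$ or to $L[\epsilon]/\epsilon^2$ comes, after enlarging $L$, from a crystalline representation of weight $k$ whose Frobenius trace is the image of $X$.
\end{prop}

\begin{proof}
Let $\hat\cC$ be the image of $\hat\cA[[X]]$ in $\prod_x\bar\bZ_p$, where $x$ runs over the adapted irreducible crystalline lifts. Being crystalline is invariant under conjugation, so $C^\square=\hat\cC[[y_1,y_2]]$.

Suppose that $f=\sum_df_d\in\hat\cA[[X]]$ vanishes at every $x$, where $X$ has degree $0$. Conjugating $x$ by $\mathrm{diag}(\lambda,1)$ gives $\sum_d\lambda^df_d(x)=0$ for all $\lambda\in\bar\bZ_p^\times$. Hence every $f_d(x)$ is zero. It follows that $\hat\cC$ is the completion of a graded quotient $\cC$ of $\cA\otimes_PP[[X]]$.

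Each $V$ in the definition of $C$ arises from some $x$. Indeed, in an eigenbasis for $g_0$, the fractional ideals generated by the two off-diagonal entries have product inside the maximal ideal. After a ramified extension we can rescale the basis so that both ideals lie inside the maximal ideal. Thus $\cC_0=C$. Since $C^\square$ is finite over $R^{\square,k}$, the element $X$ is nilpotent in $\hat\cC/\fn\hat\cC=C/\fm_PC$. So $C$ is finite over $P$.

By \eqref{eq:c} and irreducibility, $c(x)\neq0$ for all $x$. Hence $c$ is a non-zero-divisor in $\cC$, and
\[
\cC[1/c]=C[c,c^{-1}].
\]
The dimension formula now gives $\dim C=\dim\hat\cC-1=2$. The prime $\mathfrak q=\cC\cap\fm_C\cC[1/c]$ is homogeneous, so it lies in the homogeneous maximal ideal. If $C^\square$ is Cohen--Macaulay, then so is $\cC_{\mathfrak q}$. The map $C\to\cC_{\mathfrak q}$ is flat and local, so $C$ is Cohen--Macaulay too.

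Finally, extend a given map on $C$ to $\cC$ by sending $c$ to a scalar of small positive valuation. The extended map lands in a local order of $L$ or $L[\epsilon]/\epsilon^2$, and sends $\fn$ and $X$ into its maximal ideal. So it extends to $C^\square$, and the last assertion follows.
\end{proof}

\subsection{The Special Fiber}

\begin{lem}\label{lem:special}
Over any domain of characteristic $p$ that is a quotient of $C^\square$ or of $C$, the universal pseudorepresentation of $G_p$ is a sum of two characters, whose restrictions to $I_p$ are $\omega^e$ and $\omega^{e'}$.
\end{lem}

\begin{proof}
Every prime of $C$ lies under a homogeneous prime of $\cC$, and hence under a prime of $C^\square$. So it suffices to treat $C^\square$.

We use the geometric Breuil--M\'ezard conjecture for $\GL_2(\bQ_p)$, which is a theorem \cite{Kis09a,HT15,EG14}; see \cite[\S8.6]{EG23}. It implies that each point of $\Spec R^{\square,k}/p$ lies on a crystalline lifting ring whose two Hodge--Tate weights differ by some $h$ with $1\leq h\leq p$. In this range, an irreducible crystalline representation has irreducible reduction \cite[Th\'eor\`eme 3.2.1]{Ber10}. So every characteristic zero point of such a lifting ring is reducible, and inertia has there the characteristic polynomials of $\kappa^i\oplus\kappa^{i+h}$ for a fixed $i$.

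Both conditions are closed, so they also hold on the special fiber. Over a domain of characteristic $p$, the two characters then take values in $\bF_p^\times$ on $I_p$. So they agree on $I_p$ with their reductions.
\end{proof}

\subsection{The Cohen--Macaulay Property}
We will use the Fontaine--Mazur conjecture in the following form. It is due to Pan in the residually reducible non-ordinary case, and incorporates the earlier results of \cite{SW99,Kis09a,HT15}, among others.

\begin{thm}[{\cite[Thm.\ 1.0.4]{Pan22}}]\label{thm:FM}
Let $p\geq5$, and let $\rho:G_\bQ\to\GL_2(\bar\bQ_p)$ be continuous, irreducible, odd, finitely ramified, and potentially semi-stable at $p$ with distinct Hodge--Tate weights. Then $\rho$ is a twist of the representation attached to a cuspidal eigenform.
\end{thm}

The next result is proved by Taylor--Wiles--Kisin patching \cite{TW95,Kis09b}. The idea of recovering the crystalline ring with its Frobenius trace by patching classical Hecke algebras appears in Bao's thesis \cite{Bao26}. We give a proof that covers all our split residual representations, including the exceptional ones.

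\begin{thm}\label{thm:CM}
The rings $C^\square$ and $C$ are Cohen--Macaulay.
\end{thm}

\begin{proof}
\emph{Step 1: globalization.} Let $F=\bQ(\sqrt{-d})$, where $d>3$ is a prime congruent to $3$ modulo $4$, chosen so that $p$ splits in $F$. Put $U=\cO_F[1/p]^\times$.

By the Grunwald--Wang theorem, an element of $U\smallsetminus U^{p-1}$ fails to be a $2(p-1)$-th power modulo a set of primes of positive density. Apply this to representatives of $U/U^{2(p-1)}$. We obtain a finite set of split primes $w\nmid 2p$ of $F$, with distinct residue characteristics, such that the kernel of $U\to\prod_w(\cO_F/w)^\times$ lies in $U^{p-1}$. Add one more split prime $w_0\nmid 2p$, of a new residue characteristic, modulo which all elements of $U$ are squares.

Class field theory now gives a character $\bar\psi:G_F\to\bar\bF_p^\times$ with the following properties. Its restrictions to the two decomposition groups above $p$ are $\omega^e$ and $\omega^{e'}$. It is ramified at $w_0$, through the quadratic character. It is unramified away from $p$ and the chosen primes.

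Let $\bar\sigma=\Ind_F^\bQ\bar\psi$. It is odd and modular, and $\bar\sigma|_{G_p}\cong\bar\rho|_{G_p}$. The ramification at $w_0$ makes it absolutely irreducible over $\bQ(\zeta_p)$. Let $N_0$ be the product of the primes $r\neq p$ at which it ramifies. At each of them, $\bar\sigma$ is the sum of an unramified character and a tamely ramified one. The Teichm\"uller lift $\varepsilon$ of $\omega^{1-k}\det\bar\sigma$ has conductor $N_0$ and is trivial on $G_p$. We extend scalars to an unramified extension $\cO$ of $\bZ_p$ whose residue field contains all eigenvalues of $\bar\sigma$. This does not affect the assertion.

For a finite set $Q$ of primes not dividing $pN_0$, consider the deformations $\sigma$ of $\bar\sigma$ that are unramified outside $pN_0Q$, have determinant $\varepsilon\kappa^{k-1}$, and satisfy $\sigma(I_r)\cong\bar\sigma(I_r)$ for $r\mid N_0$. Let $R^u_Q$ be their universal ring. A framing at $p$ makes $R_Q^u[[z_1,z_2,z_3]]$ an algebra over the local framed ring. Let $R_Q$ be its base change to $C^\square$.

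The conditions at $r\mid N_0$ are smooth, with tangent spaces of dimension $h^0(G_r,\ad^0\bar\sigma)$. The usual Galois cohomology computations \cite[\S\S4--5]{KW09}, \cite[\S3.2]{Kis09b} therefore give two statements.
\begin{enumerate}
\item[(a)] $R_\emptyset$ is a quotient of $C^\square[[x_1,\dots,x_g]]$ by $g+1$ elements, for some $g$.
\item[(b)] There is an $s\geq1$ such that, for every $n$, there is a set $Q_n$ of $s$ primes congruent to $1$ modulo $p^n$, at which $\bar\sigma$ has distinct Frobenius eigenvalues, with $R_{Q_n}$ a quotient of $R_\infty=C^\square[[x_1,\dots,x_{s-1}]]$.
\end{enumerate}

\emph{Step 2: each component of $C^\square$ has a modular point.} Let $A$ be a domain quotient of $R_\emptyset/p$. By Lemma \ref{lem:special}, the representation of $G_p$ over $A$ is triangular in an eigenbasis for $g_0$. After a twist by a power of $\omega$, the global representation is thus a $p$-distinguished ordinary deformation with constant determinant. Hence it is a Selmer deformation in the sense of Wiles. The Selmer deformation ring of this twist of $\bar\sigma$ is finite over $\cO$ \cite[Thm.\ 3.3]{Wil95}, \cite{TW95}. So $R_\emptyset^u\to A$ factors through the residue field. As $R_\emptyset$ is finite over $R^u_\emptyset[[z_1,z_2,z_3]]$, we conclude that $\dim R_\emptyset/p\leq3$.

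For a minimal prime $\mathfrak p$ of $C^\square$, statement (a) gives $\dim R_\emptyset/\mathfrak pR_\emptyset\geq4$. So this ring has a $\bar\bZ_p$-point. By Theorem \ref{thm:FM} and local-global compatibility, the point comes from a non-ordinary newform of weight $k$, level $N_0$ and character $\varepsilon$.

\emph{Step 3: patching.} For $Q=\emptyset$ or $Q_n$, let $\Delta_Q$ be the maximal $p$-quotient of $\prod_{r\in Q}(\bZ/r\bZ)^\times$. Consider the subgroup of $\Gamma_0(N_0Q)$ whose group of diamond operators is the product of $\Delta_Q$ and the prime-to-$p$ quotient of $(\bZ/N_0\bZ)^\times$. Let $\bT_Q$ be the local factor of its full cuspidal Hecke $\cO$-algebra in weight $k$ determined by $\bar\sigma$, by $T_p\mapsto0$, and by a choice of Frobenius eigenvalue at each $r\in Q$.

The forms that occur are new at $N_0$. At $r\in Q$ they are either ramified principal series or stabilizations at a simple root. So $\bT_Q$ is reduced. Twist its Galois representation by the inverse square root of the $\Delta_Q$-valued diamond character. This gives a map $R_Q\to\bT_Q[[z_1,z_2,z_3]]$, which sends $a_p$ to $T_p$ times an element of $\Delta_Q$. The map is surjective, because $\Delta_Q$ and the $U_r$ for $r\mid N_0Q$ are read off from the local representations at $r$.

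The $q$-expansion pairing identifies $\bT_Q$ with the $\cO$-dual of the corresponding module of cusp forms. Here it is essential that $T_p$ is included. That module is free over $\cO[\Delta_Q]$, since the $\Delta_Q$-cover of modular curves is \'etale and the sheaf of cusp forms of weight $k\geq3$ has no $H^1$; compare \cite[\S3]{CG18}. Its rank is that of $\bT_\emptyset$ over $\cO$, and stabilization gives a surjection $\bT_Q\to\bT_\emptyset$.

Patching the rings $\bT_{Q_n}[[z_1,z_2,z_3]]$ therefore yields surjections of $C^\square$-algebras
\[
R_\infty\twoheadrightarrow\bT_\infty\twoheadrightarrow\bT_\emptyset[[z_1,z_2,z_3]],
\]
where $\bT_\infty$ is finite free over a power series ring in $s+3$ variables over $\cO$. So $\bT_\infty$ is Cohen--Macaulay of dimension $s+4=\dim R_\infty$, and its spectrum is a union of irreducible components of $\Spec R_\infty$. The components of $\Spec C^\square[1/p]$ are disjoint, so Step 2 shows that every component occurs. Since $R_\infty$ is reduced, $R_\infty=\bT_\infty$. Thus $C^\square$ is Cohen--Macaulay, and so is $C$ by Proposition \ref{prop:descent}.
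\end{proof}

\section{Modularity at Non-Ordinary Eisenstein Ideals}\label{sec:RT}

\subsection{The Global Rings and Their Generic Fibers}
Write $G=G_{\bQ,p}$ and $G'=G_{\bQ,p\ell}$. Recall that $\ell$ topologically generates $\bZ_p^\times$. In particular $\ell^2\not\equiv1\pmod p$.

\begin{defn}\label{defn:R}
We set $R_\Db=\cR_G\otimes_PC$ and $R'_\Db=\cR_{G'}\otimes_PC$. We let $\bT'_\Db$ be the local factor, at $\Db$ and $T_p\mapsto0$, of the algebra generated on $S_k(\Gamma_0(\ell),\bZ_p)$ by the $T_r$ for primes $r\neq\ell$, including $T_p$.
\end{defn}

Thus $R_\Db$ is obtained by imposing the weight condition on the pair $(D|_{G_p},a_p)$, and it is a quotient of $R'_\Db$. Imposing the condition on a Cayley--Hamilton representation as well gives the same ring; see Remark \ref{rem:CH}. The algebras $\bT_\Db$ and $\bT'_\Db$ are cuspidal, reduced and $\bZ_p$-flat. So there are surjections $R_\Db\to\bT_\Db$ and $R'_\Db\to\bT'_\Db$ sending $X$ to $T_p$.

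\begin{prop}\label{prop:generic}
If $R_\Db$ is finite over $\bZ_p$, then $R_\Db[1/p]\cong\bT_\Db[1/p]$. The same holds for $R'_\Db$ and $\bT'_\Db$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:descent}, a $\bar\bQ_p$-point of either ring gives an odd representation $\rho$ whose restriction to $G_p$ is irreducible and crystalline of weight $k$, with $X\mapsto a_p(\rho)$. By Theorem \ref{thm:FM}, $\rho$ comes from a newform $f$ of weight $k$, trivial character and level prime to $p$.

The group $I_\ell$ acts through its pro-$p$ tame quotient. The eigenvalues $\zeta^{\pm1}$ of a generator are congruent to $1$ and are permuted by the $\ell$-th power map. As $\ell^2\not\equiv1\pmod p$, we get $\zeta=1$. So $f$ has level $1$ or $\ell$, and the point factors through the Hecke algebra.

It remains to show that the tangent space at this point is zero. By Proposition \ref{prop:descent}, a tangent vector is determined by a first-order deformation of $\rho$ that has fixed determinant and is crystalline at $p$. The local component of $f$ at $\ell$ is generic, so $H^0(G_\ell,\ad^0\rho(1))=0$ and every class in $H^1(G_\ell,\ad^0\rho)$ is unramified. The deformation therefore lies in $H^1_f(\bQ,\ad^0\rho)$. Newton and Thorne \cite[Thm.\ 5.4]{NT23} prove that this group vanishes for every newform of weight at least $2$ without complex multiplication. This applies to $f$, which has squarefree level and trivial character.
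\end{proof}

\subsection{The Non-Exceptional Case}

\begin{lem}\label{lem:finite}
The ring $R_\Db$ is finite over $\bZ_p$.
\end{lem}

\begin{proof}
Let $\cR_G^{\mathrm{ord}}$ be the largest quotient of $\cR_G$ over which the restriction to $G_p$ is a sum of two characters. The restriction of one of these characters to inertia makes it an algebra over $\Lambda=\bZ_p[[1+p\bZ_p]]$. Since $\bar\chi$ is odd and non-trivial on $G_p$, Pan's extension \cite[\S5.1]{Pan22} of the theorem of Skinner and Wiles \cite{SW99} says that $\cR_G^{\mathrm{ord}}$ is finite over $\Lambda$.

Let $A$ be a domain quotient of $R_\Db/p$. By Lemma \ref{lem:special}, the map $\cR_G\to A$ factors through the finite ring $\cR_G^{\mathrm{ord}}/\fm_\Lambda$. As $C$ is finite over $P$, the ring $A$ is finite. So $R_\Db/p$ is Artinian.
\end{proof}

\begin{thm}\label{thm:RT}
If $\Db$ is not exceptional, then $R_\Db\cong\bT_\Db$.
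\end{thm}

\begin{proof}
By Proposition \ref{prop:generic} and Lemma \ref{lem:finite}, it suffices to show that $R_\Db$ has no $p$-torsion.

We have $h^1(G,\bF_p)=1$ and $h^2(G,\bF_p)=0$. Put $m=h^1(G,\bar\chi)$ and $n=h^1(G,\bar\chi^{-1})$. Since $\bar\chi$ is odd, the global Euler characteristic formula gives $h^2(G,\bar\chi)=m-1$ and $h^2(G,\bar\chi^{-1})=n-1$. By Lemma \ref{lem:presentation}, $\cA_G$ is the quotient of $\cF$ by $m-1$ elements of degree $1$ and $n-1$ elements of degree $-1$, some of which may be zero. Here $\dim\cF_0=m+n+1$.

Let $K$ be the degree zero part of the Koszul complex on these elements. It has length $m+n-2$, and $H_0(K)=\cR_G$. All its homology groups are $\cR_G$-modules. Each of its terms is a direct sum of modules $\cF_d$ with $1-m\leq d\leq n-1$. By Lemma \ref{lem:MCM}, the terms have depth $m+n+1$.

Since $P$ is a power series ring over $\bZ_p$, we can lift $P\to\cR_G$ to a map $P\to\cF_0$. The ring $P$ is regular of dimension $4$, and $C$ has depth $2$ by Theorem \ref{thm:CM}. So $C$ has a finite free $P$-resolution $F$ of length $2$. Consider
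\[
L=K\otimes_PF\otimes_{\bZ_p}[\bZ_p\xrightarrow{\,p\,}\bZ_p].
\]
This is a complex of finite $\cF_0$-modules of length $m+n+1$, and its terms have depth $m+n+1$. Its homology is supported on the support of $(\cR_G\otimes_PC)/p$. By Lemma \ref{lem:finite}, that support is the closed point. The acyclicity lemma of Peskine and Szpiro \cite[Ch.\ I, Lemme 1.8]{PS73} now shows that $H_i(L)=0$ for $i>0$. But $H_1(L)$ surjects onto the $p$-torsion of $H_0(K\otimes_PF)=R_\Db$.
\end{proof}

\subsection{The Exceptional Case in Level $\ell$}
Now let $\bar\chi=\omega$. The ring $P$ is no longer regular, and the preceding argument fails. Allowing ramification at $\ell$ repairs it.

\begin{lem}\label{lem:principal}
The map $\cA\to\cA_{G'}$ is surjective, and its kernel is generated by one element $y\in P$. Moreover, $\cR_G$ is a power series ring in two variables over $\bZ_p$.
\end{lem}

\begin{proof}
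We compute restriction from $G'$ to $G_p$ on the three summands of $\ad^0\bar\rho$.

Since $\ell\not\equiv1\pmod p$, we have $h^1(G',\bF_p)=1$ and $h^2(G',\bF_p)=0$. Restriction on $H^1$ is injective, with one-dimensional cokernel.

The group $H^1(G',\omega)$ has the Kummer classes of $p$ and $\ell$ as a basis, and these also form a basis of $H^1(G_p,\omega)$. Restriction on $H^2$ is bijective, by the description of the Brauer group of $\bZ[1/p\ell]$.

Since $\ell^2\not\equiv1\pmod p$, we have $H^1(G_\ell,\omega^{-1})=0$. So a class in $H^1(G',\omega^{-1})$ that is trivial at $p$ is everywhere unramified. It vanishes by Herbrand's theorem, because $B_2=1/6$. The Euler characteristic formula then gives $h^1(G',\omega^{-1})=1$ and $h^2(G',\omega^{-1})=0$, and restriction on $H^1$ is bijective.

Thus $\cA\to\cA_{G'}$ is surjective, and the kernel of the map on cotangent spaces is a line in degree $0$. Let $\fa$ be the kernel on completions, and consider $\pi:\hat\cA/\fn\fa\to\hat\cA_{G'}$. The obstruction to lifting the universal representation of $G'$ along $\pi$ restricts to zero on $G_p$. Restriction is injective on $H^2$, so the obstruction vanishes. After conjugation a lift is adapted, and it gives a ring section $s$ of $\pi$.

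The map $1-s\pi$ is a $\bZ_p$-linear derivation to $\fa/\fn\fa$ that is the identity on $\fa/\fn\fa$. Hence $\fa/\fn\fa$ injects into $\fn/(\fn^2,p)$. So it is a line in degree $0$, and the graded Nakayama lemma provides $y$.

The same computations for $G$ give $h^1=1$ and $h^2=0$ for each summand. By Lemma \ref{lem:presentation}, $\cR_G=\bZ_p[[t,bc]]$.
\end{proof}

\begin{thm}\label{thm:RTl}
If $\Db$ is exceptional, then $R'_\Db\cong\bT'_\Db$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:principal}, $R'_\Db=C/yC$. Let $A$ be a domain quotient of $R'_\Db/p$. By Lemma \ref{lem:special}, the ideal $\cA_1\cA_{-1}$ maps to zero in $A$. It surjects onto the corresponding ideal for $G'$, so the pseudorepresentation of $G'$ over $A$ is a sum of two characters. These differ from $\omega^e$ and $\omega^{e'}$ by pro-$p$ characters unramified outside $\ell$. Such characters are trivial, as $\ell\not\equiv1\pmod p$.

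So $A$ is finite, and $(y,p)$ is a system of parameters of $C$. By Theorem \ref{thm:CM} it is a regular sequence. Thus $R'_\Db$ is finite flat over $\bZ_p$, and Proposition \ref{prop:generic} completes the proof.
\end{proof}

\section{The Obstruction in Level One}\label{sec:obstruction}

\subsection{Duality with $p$-adic Modular Forms}
The operators $U:\sum a_nq^n\mapsto\sum a_{np}q^n$ and $V:f(q)\mapsto f(q^p)$ preserve $\cV_k$ \cite[\S2.1]{Ser73}. So all the weight $k$ Hecke operators $T_n$ act on $\cV_k$, with $T_p=U+p^{k-1}V$, and $a_n(f)=a_1(T_nf)$.

An element of $\cV_k$ is represented by $p^{-t}$ times a classical cusp form of weight congruent to $k$ modulo $(p-1)p^{t-1}$. Hence the prime-to-$p$ Hecke operators act on it through a finite ring carrying a pseudorepresentation of $G$ with determinant $\kappa^{k-1}$. The operator $T_p$ is locally finite on the $p$-torsion of $\cV_k$, hence on all of $\cV_k$. So each element generates a finite Hecke module. By Chebotarev's theorem, $T_\ell$ acts on such a module as $T_r$ for some prime $r\neq\ell$.

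This has two consequences. First, $\cW_k$ is stable under all Hecke operators. Second,
\begin{equation}\label{eq:ihara}
\text{if } f,g\in\cV_k \text{ and } g(q)=f(q^\ell),\text{ then } f=g=0.
\end{equation}
Indeed, $a_1(T_ng)=0$ whenever $\ell\nmid n$, and these $T_n$ span the Hecke algebra of the module generated by $g$.

The ring $\cR_G[[X]]$ acts on $\cV_{k,\Db}$, with $X$ acting as $T_p$. It contains elements $T_n$ defined by the usual recursions. The pairing $(x,f)\mapsto a_1(xf)$ gives an injection
\begin{equation}\label{eq:dual}
\cV_{k,\Db}\hookrightarrow\cR_G[[X]]^\vee.
\end{equation}
The form corresponding to a functional $\lambda$ in the image is $\lambda(\Phi)$, where $\Phi=\sum_{n\geq1}T_nq^n$. Under \eqref{eq:dual}, $\cS_k(1)_\Db$ is identified with $\bT_\Db^\vee$.

\begin{lem}\label{lem:dual}
If $\Db$ is exceptional, then \eqref{eq:dual} is bijective.
\end{lem}

\begin{proof}
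The image is dual to a quotient of $\cR_G[[X]]$. This quotient has no $p$-torsion, because $\cV_{k,\Db}$ is divisible. By Nakayama's lemma, it suffices to show that $(\cR_G/p)[[X]]$ acts faithfully on $\cV_{k,\Db}[p]$.

Let $\bar S$ be the generalized $\Db$-eigenspace in the mod $p$ cusp forms of level one. It is non-zero, as it contains $(q\,d/dq)^iE$ for a suitable $i\geq1$. Bella\"iche and Khare \cite{BK15} prove that the prime-to-$p$ Hecke algebra of every such eigenspace has Krull dimension at least $2$. By Lemma \ref{lem:principal}, $\cR_G/p$ is a domain of dimension $2$. So it acts faithfully on $\bar S$.

We finish with an argument going back to Jochnowitz \cite{Joc82}. Suppose that $x\in\cR_G/p$ kills $\ker U\subset\bar S$. Then $xf=VUxf$ for all $f\in\bar S$. Iterating gives $xf\in V^n\bar S$ for all $n$, so $xf=0$. Thus the action on $\ker U$ is faithful. For $f\in\ker U$, a series $\sum_{i\geq i_0}x_iX^i$ sends $V^{i_0}f$ to $x_{i_0}f$. So it acts non-trivially if $x_{i_0}\neq0$.
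\end{proof}

\subsection{Proof of Theorem B}

\begin{prop}\label{prop:W}
For every $\Db$, the map \eqref{eq:dual} identifies $\cW_{k,\Db}$ with $R_\Db^\vee$.
\end{prop}

\begin{proof}
Let $f\in\cW_{k,\Db}$, and choose $g\in\cV_k$ such that $h=g(q)-f(q^\ell)$ lies in $\cS_k(\ell)$. The $T_r$ with $r\neq\ell$ commute with $q\mapsto q^\ell$. So we may assume that $g$ and $h$ also lie in the $\Db$-components. These operators topologically generate $\cR_{G'}[[X]]$, which therefore acts compatibly on $f$, $g$ and $h$.

Let $x\in\ker(P[[X]]\to C)$. Since $\bT'_\Db$ is a $C$-algebra, $xh=0$. Then $(xg)(q)=(xf)(q^\ell)$, and \eqref{eq:ihara} gives $xf=0$. This proves
\[
\bT_\Db^\vee=\cS_k(1)_\Db\subset\cW_{k,\Db}\subset R_\Db^\vee.
\]
If $C=0$ we are done, and if $\Db$ is not exceptional we are done by Theorem \ref{thm:RT}.

Suppose that $\Db$ is exceptional, so that $e\equiv e'+1$. By Hensel's lemma, the characteristic polynomial of a Frobenius lift at $\ell$ has roots $u,u'\in\cR_{G'}^\times$ reducing to $\ell^{e'}$ and $\ell^{e'+1}$. Let $\Phi'\in R'_\Db[[q]]$ be the normalized series with the weight $k$ Euler factor given by $T_r$ at each $r\neq\ell$, and with Euler factor $(1-u\ell^{-s})^{-1}$ at $\ell$.

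We claim that every $\bar\bQ_p$-point of $R'_\Db=\bT'_\Db$ specializes $\Phi'$ to a cusp form on $\Gamma_0(\ell)$. At a point of level one, the specialization is an $\ell$-stabilization. At a newform of level $\ell$, the Frobenius eigenvalues are $a_\ell$ and $\ell a_\ell$. As $\ell^2\not\equiv1\pmod p$, the one reducing to $\ell^{e'}$ is $a_\ell$, so the specialization is the newform itself.

By Theorem \ref{thm:RTl}, $R'_\Db$ is reduced and finite free over $\bZ_p$. So any functional $R'_\Db\to\bQ_p/\bZ_p$ lifts to a $\bQ_p$-valued one, which is a linear combination of these points. It therefore sends $\Phi'$ into $\cS_k(\ell)$.

Now let $\lambda\in R_\Db^\vee$, and put $\lambda_1(x)=\lambda(x/u')$. By Lemma \ref{lem:dual}, the series $f=\lambda(\Phi)$ and $g=\lambda_1(\Phi)$ lie in $\cV_{k,\Db}$. The image of $\Phi'$ in $R_\Db[[q]]$ is $\Phi(q)-u'\Phi(q^\ell)$. Hence
\[
g(q)-f(q^\ell)=\lambda_1(\Phi')\in\cS_k(\ell),
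\]
and $f\in\cW_{k,\Db}$.
\end{proof}

Dividing by $\bT_\Db^\vee=\cS_k(1)_\Db$ gives $(\ker\phi_\Db)^\vee\cong\cB_{k,\Db}$. By Lemma \ref{lem:finite} and Proposition \ref{prop:generic}, $R_\Db$ is finite over $\bZ_p$ and $\ker\phi_\Db$ is its torsion subgroup. Together with Theorem \ref{thm:RT}, this proves Theorem B. \qed

\begin{rem}\label{rem:CH}
In every case, $R_\Db$ is a quotient of a reduced Hecke algebra of weight $k$ and level prime to $p$, namely $\bT_\Db$ or $\bT'_\Db$. By (F1) and (F3), its faithful Cayley--Hamilton representation satisfies the weight condition. So requiring that condition on a Cayley--Hamilton representation cuts out nothing further.
\end{rem}

\subsection{The Divided $\beta$-Family}\label{subsec:beta}
We now prove Theorem C. Let $\beta_{i/j,t}$ be a generator of the $2$-line, so that $p^{t-1}\mid j$, and put $k=i(p^2-1)-j(p-1)$. Behrens \cite[Thm.\ 1.3]{Beh09} attaches to it a level one form $f_\beta$ of weight $i(p^2-1)$ with the following properties.
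\begin{enumerate}
\item It is non-zero modulo $p$.
\item Its order of vanishing at $q=0$ either exceeds $k/12$ or equals $(k-2)/12$.
\item For every prime $r\neq p$, the series $f_\beta(q^r)-f_\beta(q)$ is congruent modulo $p^t$ to a form of weight $k$ on $\Gamma_0(r)$.
\end{enumerate}

Put $f=p^{-t}f_\beta\in\cV_k$. By (1) and (2), $f_\beta$ does not reduce into $\bar M_k(1)$. So the class $[f]$ in $\cV_k/\cS_k(1)$ has order $p^t$. The series in (3) is a cusp form, so the weight $k$ form congruent to it is cuspidal modulo $p^t$, by the $q$-expansion principle. Thus $f(q^r)-f(q)\in\cS_k(r)$ for all $r\neq p$. In particular $[f]\in\cB_k$.

Applying $U_r$ shows that $f-U_rf\in\cS_k(r)$. Since $T_rf=U_rf+r^{k-1}f(q^r)$, we get
\[
(T_r-1-r^{k-1})f\in\cV_k\cap\cS_k(r)=\cS_k(1).
\]
The last equality follows from \eqref{eq:filtration} and the divisibility of $\cS_k(1)$. So the residual eigensystem of $[f]$ is $\Db=1\oplus\omega^{-1}$.

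If the least weight of a mod $p$ form exceeds $p+1$, then $U$ lowers it \cite[\S2.2]{Ser73}. As $k\geq4$, it follows that $T_p$ is locally nilpotent on $\cV_k/\cS_k(1)$. Hence $[f]\in\cB_{k,\Db}$. By Theorem B, the finite group $\ker\phi_\Db$ has an element of order $p^t$. Generators with arbitrarily large $t$ exist by \cite[Thm.\ 2.6]{MRW77}. \qed

\end{document}
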